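\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\D}{\Delta}
\newcommand{\CATx}{\textup{CAT($\chi$)}}
\newcommand{\CATz}{\textup{CAT(0)}}
\newcommand{\du}{d_\infty}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the CAT($\chi$) extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock's \CATx\ extension theorem gives conditions under which a
curvature bound $\chi\leq0$, known locally away from a closed convex
subset of a complete geodesic space, holds on the whole space.  We give a
short proof, which also shows that the subset need not be convex.  We
place the tangent space inside a larger space of germs, and use convexity
of the distance to the tangent space to show that certain families of
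local geodesics cannot leave it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
We consider the problem of extending an upper curvature bound across a
closed subset $\D$ of a metric space.  It arises for branched covers of
Riemannian manifolds, where $\D$ is part of the branch locus and one would
like to test the curvature along $\D$ by looking at tangent spaces.  The
basic tool is the following theorem.  For convex $\D$ it is due to Allcock
\cite[thms.~1.1 and~3.1]{Allcock}.

\begin{theorem}[=\ref{thm-extension}]
Let $\chi\leq0$, and let $\D$ be a nonempty closed subset of a complete
geodesic space $X$.  Then $X$ is \CATx\ provided that:
\begin{enumerate}
\item[(A)]
the \CATx\ inequality holds for all geodesic triangles having a vertex
in $\D$;
\item[(B)]
for each $c\in\D$, any two local geodesics with the same endpoints in the
completed tangent space $\overline{T_cX}$ are equal; and
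\item[(C)]
for some $\lambda>0$ and all $x\in X-\D$, the closed ball of radius
$\lambda\,d(x,\D)$ about $x$ is a complete \CATx\ space.
\end{enumerate}
\end{theorem}

\noindent
Allcock deduces from this an analogue for $\chi>0$ and a curvature
criterion for branched covers \cite[thms.~4.1 and~5.1]{Allcock}.  Those
deductions use only the statement, and we do not repeat them.  Our purpose
is to simplify the proof of the extension theorem itself.

The only earlier proof we know is Allcock's.  He reduces the theorem to
the uniqueness of local geodesics.  Given a local geodesic $\beta$, he
moves its endpoints toward a well-chosen point $c\in\D$, obtaining local
geodesics $\beta_t$ at all scales $t\in(0,1]$.  Hypothesis (B) is used to
show that two such families with the same endpoints agree for small $t$,
and hence for $t=1$.  We keep this outline, as well as his function
$B(x,y)$ defined below.

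The difficulty is to get a local geodesic in $\overline{T_cX}$ from the
$\beta_t$, and then to carry information about it back to $X$.  In
\cite[lemmas~3.7--3.11]{Allcock} this takes a monotonicity property of the
lengths of the $\beta_t$, a stability estimate for nearly shortest paths,
and three rescaling arguments.  These show that the rescaled projections
of the $\beta_t$ to $T_cX$ converge, that the limit is a local geodesic,
and that equal limits come from nearby paths.

We need none of these steps.  The formula for the metric on $T_cX$ makes
sense for arbitrary germs at $c$, geodesic or not, and defines a larger
space $Z_c$.  There the whole family $\beta_t$ \emph{is} a local geodesic,
almost by definition, so there is nothing to project and no convergence
to prove.  The only question is whether this local geodesic lies in the
closure of $T_cX$.  We join it to a constant path through local geodesics
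with endpoints in $T_cX$.  Along each of them the distance to $T_cX$, if
small, is convex and therefore zero.  By continuity it is zero along all
of them.

We also treat only those local geodesics that are too short to reach
$\D$.  This removes the need for triangles with non-minimizing edges and
for \cite[lemmas~3.5--3.6]{Allcock}.

Several ingredients are borrowed.  Lemma~\ref{lem-fan} is the path-lifting
step from Alexander and Bishop's proof of the Cartan--Hadamard theorem
\cite{AB}.  The midpoint computation in lemma~\ref{lem-convex} is adapted
from the usual proof of Nikolaev's theorem on tangent cones
\cite{Nikolaev}, \cite[II.3.19]{BH}.  The space $Z_c$ is an elementary
substitute for the ultratangent space \cite{AKP}.  Finally, we choose $c$
by Ekeland's principle \cite{Ekeland}, which is why $\D$ need not be
convex.

Section~\ref{sec-background} states the standard facts we use, and
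section~\ref{sec-extension} contains the proof.  No result of
\cite{Allcock} is assumed.

\section{Background and Conventions}
\label{sec-background}

\noindent
Fix $\chi\leq0$.  Subsets of a metric space carry the restricted metric.
Paths have domain $[0,1]$ unless we say otherwise.  We write
$\ell(\gamma)$ for length and
$\du(\gamma,\gamma')=\max_s d\bigl(\gamma(s),\gamma'(s)\bigr)$ for uniform
distance; continuity of a family of paths refers to $\du$.  A path has
\emph{speed${}\leq L$} if it is $L$-Lipschitz.  It is a \emph{geodesic} if
it multiplies all distances by one constant, possibly $0$, and a
\emph{local geodesic} if it does so locally.  So the speed of a local
geodesic equals its length.

A geodesic triangle \emph{satisfies} \CATx\ if no two points on its edges
are farther apart than the corresponding points of a triangle with the
same edge lengths in the model plane of curvature $\chi$.  It then
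satisfies \CATz\ too.  A \CATx\ \emph{space} is a geodesic space all of
whose geodesic triangles satisfy \CATx.  In a \CATz\ space, balls are
convex, local geodesics are geodesics, and
$d\bigl(\gamma(s),\gamma'(s)\bigr)$ is a convex function of $s$ for any
geodesics $\gamma,\gamma'$ \cite[II.1.4, II.2.2]{BH}.  Also, if $m$ is the
midpoint of $p$ and $q$, then comparison with a Euclidean median gives
\begin{equation}
\label{eq-median}
d(z,m)^2\leq\tfrac12d(z,p)^2+\tfrac12d(z,q)^2-\tfrac14d(p,q)^2
\quad\text{for all $z$.}
\end{equation}

We quote three standard results.

\begin{lemma}[Alexandrov subdivision and patchwork]
\label{lem-Alexandrov}
Let $T$ be a geodesic triangle, $x$ a vertex and $\eta$ the opposite edge.
Then $T$ satisfies \CATx\ in each of the following cases.
\begin{enumerate}
\item[(a)]
Some geodesic from $x$ to a point of $\eta$ cuts $T$ into two triangles
that satisfy \CATx.
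\item[(b)]
There is a continuous family of geodesics $\sigma_u$ from $x$ to
$\eta(u)$, $u\in[0,1]$, such that $\sigma_0$ and $\sigma_1$ are the other
edges of $T$ and every point of every $\sigma_u$ has a \CATx\
neighborhood.
\end{enumerate}
\end{lemma}

\noindent
Part (a) is the inheritance lemma of \cite{AKP}.  Part (b) follows by
cutting the family into small triangles along a fine grid and applying (a)
repeatedly, first along each strip outward from $x$ and then across the
strips.  See also \cite[II.4.9--10]{BH}, where both are phrased in terms
of angles.

\begin{lemma}[{\cite[II.4.3]{BH}}]
\label{lem-deform}
Let $\gamma$ be a local geodesic from $x$ to $y$ in a locally complete,
locally \CATz\ space, and suppose the closed $R$-balls centered on
$\gamma$ are complete and \CATz.  If $d(y,y')<R/2$, then there is a local
geodesic $\gamma'$ from $x$ to $y'$ with
\[
\du(\gamma,\gamma')\leq d(y,y')
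\quad\text{and}\quad
\ell(\gamma')\leq\ell(\gamma)+d(y,y').
\]
\end{lemma}

\noindent
The reference provides $\gamma'$ with $d\bigl(\gamma(s),\gamma'(s)\bigr)$
convex, hence at most $s\,d(y,y')$.  This gives the first inequality, and
taking $s$ small gives the second.

\begin{lemma}[Ekeland {\cite[thm.~1.1]{Ekeland}}]
\label{lem-Ekeland}
Let $F\geq0$ be a continuous function on a nonempty complete metric space,
and let $\epsilon>0$.  Then there is a point $c$ such that
$F(e)\geq F(c)-\epsilon\,d(c,e)$ for every point $e$.
\end{lemma}

By a \emph{germ} at a point $c$ of a metric space $X$ we mean a function
$z:(0,\epsilon]\to X$, not necessarily continuous, with
$d\bigl(c,z(t)\bigr)=O(t)$ as $t\to0$.  Set
\[
D(z,w)=\limsup_{t\to0}\frac{d\bigl(z(t),w(t)\bigr)}{t}.
\]
Identifying germs at distance $0$ gives a metric space $(Z_c,D)$.  The
\emph{tangent space} $T_cX$ is the subspace represented by geodesics
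$[0,\epsilon]\to X$ that start at $c$.  This agrees with the definition in
\cite{Allcock}.  The closure of $T_cX$ in $Z_c$ embeds isometrically in
the completion $\overline{T_cX}$.

\section{The \texorpdfstring{CAT($\chi$)}{CAT(chi)} extension theorem}
\label{sec-extension}

\begin{theorem}
\label{thm-extension}
If a complete geodesic space $X$ has a nonempty closed subset $\D$
satisfying \textup{(A)}, \textup{(B)} and \textup{(C)}, then $X$ is \CATx.
\end{theorem}

Since balls in a \CATx\ space are convex, we may shrink $\lambda$ and
assume $\lambda<1$.  For $R>0$, call a path \emph{$R$-clear} if
$\lambda\,d(z,\D)\geq R$ for all of its points $z$.  By (C), the closed
$R$-balls centered on such a path are complete and \CATx.  They miss $\D$,
so lemma~\ref{lem-deform}, used in $X-\D$, applies to every $R$-clear
local geodesic.

Consider the continuous function
\[
B(x,y)=\inf_{c\in\D}\bigl(d(x,c)+d(c,y)\bigr),
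\]
and call a path from $x$ to $y$ \emph{short} if its length is less than
$B(x,y)$.  If $z$ lies on a path from $x$ to $y$ of
length${}\leq L<B(x,y)$, then $B(x,y)\leq L+2d(z,\D)$.  So such a path is
$R$-clear for
\begin{equation}
\label{eq-clear}
R=\tfrac{\lambda}{2}\bigl(B(x,y)-L\bigr).
\end{equation}
The theorem reduces to the following statement.

\begin{lemma}
\label{lem-unique}
Two short local geodesics with the same endpoints are equal.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm-extension}, assuming
lemma~\ref{lem-unique}]
We first check that a geodesic $\sigma$ from $x$ to $y$ that misses $\D$
is short.  Its distance $\delta$ from $\D$ is positive.  Given $c\in\D$,
take a geodesic triangle with vertex $c$ and base $\sigma$.  In the
Euclidean comparison triangle, the point of the base nearest the apex is
at distance${}\geq\delta$ from the apex, by (A).  If this point divides
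the base into lengths $a$ and $b$, then
\[
d(x,c)+d(c,y)\geq\sqrt{a^2+\delta^2}+\sqrt{b^2+\delta^2}
\geq\sqrt{\ell(\sigma)^2+4\delta^2}.
\]
Hence $B(x,y)>\ell(\sigma)$.

Now let $T$ be a geodesic triangle with vertex $x$ and opposite edge
$\eta$.  Suppose some geodesic from $x$ to a point of $\eta$ contains a
point $c\in\D$.  Cut $T$ along it, and cut each half along a geodesic from
$c$ to the opposite vertex.  The four pieces satisfy \CATx\ by (A), so $T$
does by lemma~\ref{lem-Alexandrov}(a).

Otherwise, for each $u$, every geodesic from $x$ to $\eta(u)$ is short.
So there is only one, say $\sigma_u$.  For $v$ near $u$,
lemma~\ref{lem-deform} gives a local geodesic from $x$ to $\eta(v)$ whose
uniform distance from $\sigma_u$ is at most
$d\bigl(\eta(u),\eta(v)\bigr)$, and whose length exceeds $\ell(\sigma_u)$
by at most the same amount.  For $v$ near enough to $u$ it is short, by
continuity of $B$, so it equals $\sigma_v$.  Thus the family $\sigma_u$ is
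continuous, and lemma~\ref{lem-Alexandrov}(b) applies.
\end{proof}

It remains to prove lemma~\ref{lem-unique}.  We begin with two
observations about local geodesics away from $\D$: nearby ones cannot
drift apart, and one can be dragged along any path that is slow enough.

\begin{lemma}
\label{lem-close}
\leavevmode
\begin{enumerate}
\item[(a)]
If $\gamma,\gamma'$ are local geodesics, $\gamma$ is $R$-clear and
$\du(\gamma,\gamma')<R$, then $d\bigl(\gamma(s),\gamma'(s)\bigr)$ attains
its maximum at $s=0$ or $s=1$.
\item[(b)]
Let $\gamma_u,\gamma_u'$ be continuous families of $R$-clear local
geodesics, indexed by an interval.  Suppose that corresponding endpoints
of $\gamma_u$ and $\gamma'_u$ are always at distance${}\leq\delta$, where
$\delta<R$.  If $\du(\gamma_u,\gamma_u')<R$ for one $u$, then
$\du(\gamma_u,\gamma_u')\leq\delta$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near any parameter $s$, both paths are geodesics in the closed
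$R$-ball about $\gamma(s)$, which is \CATz.  So their distance is locally
convex, hence convex.
(b) By (a), the continuous function $\du(\gamma_u,\gamma_u')$ takes no
value in $(\delta,R)$.
\end{proof}

\begin{lemma}
\label{lem-fan}
Let $\alpha$ be a path from $x$ to $y$ of speed${}\leq L$, where
$0<L<B(x,y)$, and define $R$ by \eqref{eq-clear}.  Then there are
$R$-clear local geodesics $\alpha^u$ from $x$ to $\alpha(u)$,
$u\in[0,1]$, with
\[
\ell(\alpha^u)\leq uL
\quad\text{and}\quad
\du(\alpha^u,\alpha^v)\leq L|u-v|.
\]
\end{lemma}

\noindent
We call such a family a \emph{fan} over $\alpha$.

\begin{proof}
Any path from $x$ to $\alpha(u)$ of length${}\leq uL$ is $R$-clear, since
appending the rest of $\alpha$ gives a path from $x$ to $y$ of
length${}\leq L$.  Let $\alpha^0$ be constant, and cut $[0,1]$ into
finitely many intervals shorter than $R/(2L)$.  Suppose $I=[u,u']$ is one
of them and $\alpha^u$ has been defined.  For each $v\in(u,u']$,
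lemma~\ref{lem-deform} gives a local geodesic $\alpha^v$ from $x$ to
$\alpha(v)$ with $\ell(\alpha^v)\leq vL$ and
$\du(\alpha^u,\alpha^v)<R/2$.  For $v,w\in I$ we then have
$\du(\alpha^v,\alpha^w)<R$, which lemma~\ref{lem-close}(a) improves to
$\du(\alpha^v,\alpha^w)\leq L|v-w|$.  Now continue with the next interval.
\end{proof}

Given $c\in\D$, write $t\mapsto t.z$ for the geodesic from $c$ to a point
$z$.  By (A) it is unique, and
\begin{equation}
\label{eq-contract}
d(t.z,t.w)\leq t\,d(z,w)
\quad\text{for all $z,w\in X$ and $t\in[0,1]$.}
\end{equation}
We want to choose $c$ so that this contraction keeps given short paths
short, with room to spare.

\begin{lemma}
\label{lem-center}
If $0<L<B(x,y)$, then there are $c\in\D$ and $L'>L$ such that
$B(t.x,t.y)\geq tL'$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $L':=(1-\epsilon)B(x,y)>L$.  Obtain $c$ by
applying lemma~\ref{lem-Ekeland} to the function $F(e)=d(x,e)+d(e,y)$ on
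$\D$.  Put $F_t(e)=d(t.x,e)+d(e,t.y)$.  It suffices to show that
$F_t(e)\geq(1-\epsilon)tF(c)$ for all $e\in\D$.  We may assume
$F_t(e)\leq tF(c)$, and then $2d(c,e)\leq F_t(c)+F_t(e)\leq2tF(c)$.  Since
$d(x,t.x)+d(y,t.y)=(1-t)F(c)$, we get
\[
F_t(e)\geq F(e)-(1-t)F(c)\geq tF(c)-\epsilon\,d(c,e)
\geq(1-\epsilon)tF(c).
\qedhere
\]
\end{proof}

The next lemma is the main point.  For $c\in\D$, let $f:Z_c\to[0,\infty)$
be the distance to $T_cX$.

\begin{lemma}
\label{lem-convex}
Let $x\in X$ and $L,R>0$.  For each $t\in(0,1]$ let $\gamma_t$ be a
$tR$-clear local geodesic of length${}\leq tL$ starting at $t.x$.  Define
$\gamma(s)\in Z_c$ to be the germ $t\mapsto\gamma_t(s)$.  Then
\begin{enumerate}
\item[(a)]
$\gamma$ is a local geodesic in $Z_c$, of speed${}\leq L$;
\item[(b)]
if $f\circ\gamma<R/4$ everywhere, then $f\circ\gamma$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|s-s'|\leq R/L$, then the part of $\gamma_t$ between $s$ and $s'$
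lies in the closed $tR$-ball about $\gamma_t(s)$.  This ball is \CATz, so
that part is a geodesic.  Therefore
\[
D\bigl(\gamma(s),\gamma(s')\bigr)
=|s-s'|\,\limsup_{t\to0}\ell(\gamma_t)/t.
\]

(b) As $f\circ\gamma$ is continuous, it suffices to prove midpoint
convexity locally.  Suppose $|s_0-s_1|\leq R/(2L)$ and put
$s=(s_0+s_1)/2$.  Let $g_0,g_1$ be any geodesics starting at $c$ with
$D\bigl(g_i,\gamma(s_i)\bigr)<R/4$.  Then
$D\bigl(g_i,\gamma(s)\bigr)<R/2$.  From now on we consider only $t$ in an
interval $(0,\epsilon]$ on which
\begin{equation}
\label{eq-inside}
d\bigl(g_i(t),\gamma_t(s)\bigr)<tR/2\qquad(i=0,1).
\end{equation}
Let $K_t$ be the closed $tR$-ball about $\gamma_t(s)$, and let $m(t)$ be
the midpoint of $g_0(t)$ and $g_1(t)$ in this \CATz\ space.  Then $m$ is a
germ at $c$.  Since $\gamma_t(s)$ is the midpoint of $\gamma_t(s_0)$ and
$\gamma_t(s_1)$ in $K_t$, convexity of the metric of $K_t$ gives
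\[
D\bigl(\gamma(s),m\bigr)\leq
\tfrac12D\bigl(\gamma(s_0),g_0\bigr)+\tfrac12D\bigl(\gamma(s_1),g_1\bigr).
\]
We claim $f(m)=0$.  Granting this, the left side is at least
$f(\gamma(s))$, and taking the infimum over $g_0$ and $g_1$ finishes the
proof.

Put $a(t)=d\bigl(g_0(t),g_1(t)\bigr)/t$, which is less than $R$ by
\eqref{eq-inside}.  For $t\leq\tau\leq\epsilon$ we have
$g_i(t)=(t/\tau).g_i(\tau)$.  So \eqref{eq-contract} gives
$a(t)\leq a(\tau)$, and $a(t)$ has a limit $a_0$ as $t\to0$.  Fix $\tau$
and consider the geodesic $h(t)=(t/\tau).m(\tau)$, $t\leq\tau$.  By
\eqref{eq-contract} again,
\[
d\bigl(h(t),g_i(t)\bigr)\leq t\,a(\tau)/2<tR/2.
\]
Thus $h(t)\in K_t$ by \eqref{eq-inside}, and \eqref{eq-median} yields
\[
d\bigl(h(t),m(t)\bigr)^2\leq\tfrac14t^2\bigl(a(\tau)^2-a(t)^2\bigr).
\]
Hence $f(m)^2\leq D(h,m)^2\leq\frac14\bigl(a(\tau)^2-a_0^2\bigr)$.
Letting $\tau\to0$ proves the claim.
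\end{proof}

\begin{proof}[Proof of lemma~\ref{lem-unique}]
Let $\beta,\beta'$ be short local geodesics from $x$ to $y$.  Choose
$L<B(x,y)$ greater than both lengths, take $c$ and $L'$ from
lemma~\ref{lem-center}, and set $R=\frac\lambda2(L'-L)$.  For
$t\in(0,1]$, the path $s\mapsto t.\beta(s)$ has speed${}\leq tL$ by
\eqref{eq-contract}.  Since $B(t.x,t.y)\geq tL'$, lemma~\ref{lem-fan}
gives a fan over it.  This consists of $tR$-clear local geodesics
$\beta_t^u$ from $t.x$ to $t.\beta(u)$, with
\begin{equation}
\label{eq-fans}
\ell(\beta_t^u)\leq utL
\quad\text{and}\quad
\du(\beta_t^u,\beta_t^v)\leq tL|u-v|.
\end{equation}
For $t=1$ we use the fan $\beta_1^u(s)=\beta(us)$.  Write $\beta_t$ for
$\beta_t^1$, so that $\beta_1=\beta$.  Construct $\beta_t'$ from $\beta'$
in the same way.

First we show that $\beta_t$ and $\beta_t'$ are close for small $t$.  Let
$\gamma^u(s)$ be the germ $t\mapsto\beta_t^u(s)$.  Each $\gamma^u$ is a
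local geodesic in $Z_c$ by lemma~\ref{lem-convex}(a), and its endpoints
$t\mapsto t.x$ and $t\mapsto t.\beta(u)$ lie in $T_cX$.  By
\eqref{eq-fans}, the function
\[
M(u)=\max_s f\bigl(\gamma^u(s)\bigr)
\]
is continuous and $M(0)=0$.  Whenever $M(u)<R/4$, the function
$f\circ\gamma^u$ is convex by lemma~\ref{lem-convex}(b); it vanishes at
both ends, so $M(u)=0$.  Therefore $M$ vanishes identically, and
$\gamma^1$ lies in the closure of $T_cX$.

The same holds for $\beta'$, and by (B) the two resulting local geodesics
are equal.  By the definition of $D$, this says that
\[
\tfrac1t\,d\bigl(\beta_t(s),\beta_t'(s)\bigr)\to0
\quad\text{as $t\to0$, for each $s$.}
\]
These functions of $s$ are $2L$-Lipschitz, so the convergence is uniform.
Fix $t_0\in(0,1)$ with $\du(\beta_{t_0},\beta_{t_0}')<t_0R$.

Now we return to $t=1$.  For $t,t'\in[t_0,1]$, all the paths $\beta_t^u$
and $\beta_{t'}^u$ are $t_0R$-clear.  They are constant when $u=0$, and
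their corresponding endpoints are at distance at most
$\delta=|t-t'|\max_s d\bigl(c,\beta(s)\bigr)$.  If $\delta<t_0R$, then
lemma~\ref{lem-close}(b), with $u$ as the parameter, gives
$\du(\beta_t,\beta_{t'})\leq\delta$.  So $\beta_t$ depends continuously on
$t\in[t_0,1]$, and likewise $\beta_t'$.  These two families have the same
endpoints.  Applying lemma~\ref{lem-close}(b) to them, with $t$ as the
parameter and $\delta=0$, gives $\beta=\beta_1=\beta_1'=\beta'$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB} Alexander, Stephanie; Bishop, Richard, The Hadamard-Cartan
  theorem in locally convex metric spaces, {\it Enseign. Math.} {\bf 36}
  (1990) 309--320.

\bibitem{AKP} Alexander, Stephanie; Kapovitch, Vitali; Petrunin, Anton,
  {\it Alexandrov geometry: foundations}, Grad. Stud. Math. 236,
  Amer. Math. Soc., Providence, RI, 2024; arXiv:1903.08539.

\bibitem{Allcock} Allcock, Daniel, Completions, branched covers, Artin
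  groups, and singularity theory, {\it Duke Math. J.} {\bf 162} (2013),
  no.~14, 2645--2689.  Our citations follow the numbering of
  arXiv:1106.3459.

\bibitem{BH} Bridson, Martin; Haefliger, Andr\'e, {\it Metric spaces of
  non-positive curvature}, Grundlehren Math. Wiss. 319, Springer-Verlag,
  Berlin, 1999.

\bibitem{Ekeland} Ekeland, Ivar, On the variational principle, {\it
  J. Math. Anal. Appl.} {\bf 47} (1974) 324--353.

\bibitem{Nikolaev} Nikolaev, Igor, The tangent cone of an Aleksandrov
  space of curvature${}\leq K$, {\it Manuscripta Math.} {\bf 86} (1995)
  137--147.

\end{thebibliography}
\end{document}
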